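# Particle paths characterize entropy solutions without bounded variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fjordholm, Mæhlen and Ørke proved that a BV weak solution of $u_t+f(u)_x=0$ is the entropy solution if and only if the ODEs with velocities $(f(u)-f(c))/(u-c)$ are well-posed in Filippov's sense. We prove the equivalence for all bounded weak solutions and all locally Lipschitz fluxes, using a notion of trajectory that coincides with Filippov's in their setting. A refinement of this kind is necessary: with Filippov's notion, both implications fail in $L^\infty$. We also answer their question of whether uniqueness for the linearized continuity equations characterizes entropy solutions. For BV data, we extend that characterization to every space dimension.

## 1. Introduction

Let $f:\mathbb R\to\mathbb R$ be locally Lipschitz, and let $\mathcal D$ be the set of points where it is differentiable. Consider
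$$u_t+f(u)_x=0,\qquad u(\cdot,0)=u_0\in L^\infty(\mathbb R).\tag{1}$$
A bounded weak solution is the *entropy solution* if
$$\iint \Big(|u-k|\varphi_t+\operatorname{sgn}(u-k)\big(f(u)-f(k)\big)\varphi_x\Big)\,dx\,dt+\int|u_0-k|\varphi(\cdot,0)\,dx\ge0\tag{2}$$
for all $k\in\mathbb R$ and all compactly supported Lipschitz $\varphi\ge0$. It is unique, belongs to $C([0,\infty);L^1_{\rm loc})$, and satisfies the maximum principle and finite speed of propagation [K].

For $c\in\mathcal D$ put
$$A(v,c)=\frac{f(v)-f(c)}{v-c},\qquad A(c,c)=f'(c),\qquad a_c=A(u,c).$$
The function $A(\cdot,c)$ is continuous. For any weak solution $u$, the function $w=u-c$ solves
$$w_t+(aw)_x=0\tag{3}$$
with $a=a_c$. *Particle paths* are the solutions of $\dot\gamma=a_c(\gamma,t)$.

A Lipschitz curve is a *Filippov solution* of $\dot\gamma=a(\gamma,t)$ if $\underline a(\gamma(t),t)\le\dot\gamma(t)\le\overline a(\gamma(t),t)$ for a.e. $t$. Here $\underline a$ and $\overline a$ are the essential lower and upper limits in $x$. For bounded $a$, Filippov solutions exist, and uniqueness implies continuous dependence on the initial point [F].

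### 1.1. Previously known results

The strongest previous characterization known to us is the following.

> **Theorem** (Fjordholm, Mæhlen and Ørke [FMØ, Theorem 1.1]). Let $f\in C^1$ and $u_0\in BV_{\rm loc}\cap L^\infty$. Let $u$ be a bounded weak solution with $u(t)\in BV_{\rm loc}$ for a.e. $t$. Then $u$ is the entropy solution if and only if $\dot\gamma=a_c(\gamma,t)$ is well-posed in Filippov's sense for every $c$. In that case $u(t)-c$ is the pushforward of $u_0-c$ by the flow.

The authors remark that their arguments adapt to Lipschitz fluxes and to solutions having one-sided limits in $x$. For Burgers' equation they prove the "only if" part with $L^\infty$ data. They show that the theorem fails in two dimensions. They leave open whether uniqueness for (3) with $a=a_c$ implies the entropy condition [FMØ, §7].

The later papers [Ø, FØ] apply this theorem, and [FØ, Theorem 2.1] restates it under the same hypotheses. Uniqueness of related trajectories for convex or concave fluxes is proved in [CoM, L, DD]. For smooth fluxes that are affine on no interval, entropy solutions have one-sided limits at positive times [BM, M]. Combined with [FMØ], this gives the "only if" part for those fluxes.

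### 1.2. New results

Let $a$ be a bounded Borel function and $\gamma$ a Lipschitz curve. Set
$$e^\pm_\gamma(r,t)=\frac1r\int_{-r}^r\Big[\pm\operatorname{sgn}(z)\big(a(\gamma(t)+z,t)-\dot\gamma(t)\big)\Big]_+dz .$$

**Definition.** The curve $\gamma$ is *attracting* at time $t$ if $e^+_\gamma(r,t)\to0$ as $r\downarrow0$, and *repelling* if $e^-_\gamma(r,t)\to0$. Both may hold at once. It is a *strict solution* of $\dot\gamma=a(\gamma,t)$ if at a.e. time it is attracting or repelling.

The ODE is *well-posed* if from each $(x,s)\in\mathbb R\times[0,\infty)$ there starts exactly one strict solution $t\mapsto X_t(x,s)$ on $[s,\infty)$, and $X_t(x,s)$ is continuous in $x$.

Every strict solution is a Filippov solution, since neither limit vanishes when $\dot\gamma\notin[\underline a,\overline a]$. If $a(\cdot,t)$ has one-sided limits, "attracting or repelling" says exactly that $\dot\gamma$ lies between $a(\gamma-,t)$ and $a(\gamma+,t)$. Hence, **in the setting of [FMØ], strict solutions and Filippov solutions are the same.**

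We say that $a$ has the *uniqueness property* if, for every $T>0$, the only bounded weak solution of (3) on $\mathbb R\times[0,T)$ with zero initial datum is zero.

**Theorem 1.** *Let $f$ be locally Lipschitz, let $u_0\in L^\infty$, and let $u$ be any bounded weak solution of (1). The following are equivalent.*

*(i) $u$ is the entropy solution.*

*(ii) For every $c\in\mathcal D$, the ODE $\dot\gamma=a_c(\gamma,t)$ is well-posed.*

*(iii) For every $c\in\mathcal D$, the field $a_c$ has the uniqueness property.*

*In (ii) and (iii), a dense set of $c$ suffices. When these conditions hold, every bounded solution of (3) with $a=a_c$ satisfies $w(t)=X^c_t(\cdot,s)_\#w(s)$. In particular,*
$$u(t)=c+X^c_t(\cdot,0)_\#(u_0-c).$$
*Moreover, for every $k>0$,*
$$|X^c_t(x,s)-X^c_t(y,s)|\le\max\Big\{1,\frac{\|u_0-c\|_\infty}{k}\Big\}|x-y|+(t-s)\operatorname*{osc}_{[c-k,c+k]}A(\cdot,c).\tag{4}$$

Theorem 1 contains the theorem of [FMØ] and removes every regularity assumption on $u_0$ and $u$. The implication (iii)⇒(i) answers their open question and is new even in BV. Remark 10 shows that the finite time horizons in (iii) are essential.

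The next result shows that Filippov's notion cannot be used in (ii).

**Theorem 2.**

*(a) Forward uniqueness of Filippov particle paths holds for all bounded entropy solutions and all $c\in\mathcal D$ if and only if $f$ is affine on $\mathbb R$ or affine on no nondegenerate interval.*

*(b) Burgers' equation, $f(u)=u^2/2$, has a bounded weak solution $u\not\equiv0$ with $u_0=0$, vanishing for $t\notin[1,2]$, with the following property. For every $c\in\mathbb R$, Filippov particle paths through every point are unique, both forward and backward in time.*

Part (b) also gives a bounded field with a unique Filippov flow for which bounded solutions of (3) are not unique. For comparison, [BG] gives nonuniqueness of signed measure solutions in the presence of a unique classical flow.

Condition (iii) makes sense in any dimension, and the characterization by (iii) extends there.

**Theorem 3.** *Let $f\in C^1(\mathbb R;\mathbb R^d)$, and let $u$ be a bounded weak solution of $u_t+\operatorname{div}_xf(u)=0$ with datum $u_0\in L^\infty(\mathbb R^d)$. Then (iii) implies (i). If $f\in C^2$ and $u_0\in BV_{\rm loc}$, then (i) and (iii) are equivalent.*

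Throughout, $\varrho_\varepsilon$ is an even nonnegative mollifier on $\mathbb R$ supported in $[-\varepsilon,\varepsilon]$.

## 2. Traces of bounded entropy solutions

In Sections 2 and 3, $u$ is the entropy solution, $|u_0|\le M$, and $L>0$ is a Lipschitz constant of $f$ on a neighbourhood of $[-M,M]$. Let $K^\pm(x,t)$ be the closed interval between the essential lower and upper limits of $u(y,t)$ as $y\to x\pm$.

For smooth fluxes the next lemma is due to Bianchini and Marconi [BM]. We prove it for Lipschitz fluxes through a discrete version of Marconi's length estimate [M].

**Lemma 4.** *For all $x\in\mathbb R$ and $t>0$, $f$ is affine on $K^+(x,t)$ and on $K^-(x,t)$.*

*Proof.* By finite propagation speed we may assume that $u_0$ has compact support. Replacing $u$ by $u(x-Lt,t)$ and $f$ by $f+L\,\mathrm{id}$, we may assume $0\le f'\le2L$ on $[-M,M]$.

Put $\tau=t/n$ and $h=2L\tau$. Starting from the cell averages of $u_0$, define the upwind scheme
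$$u_j^{m+1}=u_j^m-\tfrac\tau h\big(f(u_j^m)-f(u_{j-1}^m)\big).$$
Each $u_j^{m+1}$ is a convex combination of $u_{j-1}^m$ and $u_j^m$. The scheme is monotone, consistent and conservative, so its values at step $n$ converge to $u(t)$ in $L^1$ [CrM]. We pass to a subsequence converging a.e.

Suppose $f$ is not affine on one of the intervals $K^\pm(x,t)$. Choose $[\alpha,\beta]$ in the interior of that interval with
$$\Delta:=\inf_{\ell\text{ affine}}\ \max_{[\alpha,\beta]}|f-\ell|>0 .$$
Fix $N$. For large $n$ there are indices $j_0(n)<\dots<j_{2N}(n)$, with $h(j_{2N}(n)-j_0(n))\le2$, such that $u^n_{j_i(n)}>\beta$ for even $i$ and $u^n_{j_i(n)}<\alpha$ for odd $i$.

Going backward in $m$, choose $j_i(m)\in\{j_i(m+1)-1,\,j_i(m+1)\}$ so that the same inequalities hold at step $m$. Neighbouring indices cannot coincide, so they remain strictly ordered. Also
$$h\big(j_{2N}(0)-j_0(0)\big)\le2+2Lt.$$

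Choose $U_j^m$ with $U_j^m-U^m_{j-1}=hu_j^m$ and $U_j^{m+1}=U_j^m-\tau f(u_j^m)$. For $k\in[\alpha,\beta]$ set $W_j^m=U_j^m-kjh+f(k)m\tau$. Then $W_j^m-W_{j-1}^m=h(u_j^m-k)$, and $W_j^{m+1}$ is a convex combination of $W^m_{j-1}$ and $W_j^m$.

Write $p,q,r$ for $j_{2i},j_{2i+1},j_{2i+2}$. The signs of $u^m_j-k$ at $p(m)$ and $q(m)$ give
$$\max_{p(m)-1\le j\le q(m)}W_j^m=\max_{p(m)\le j\le q(m)-1}W_j^m .$$
The right side at step $m+1$ is at most the left side at step $m$. Thus this maximum is nonincreasing in $m$. Likewise, the minimum over $q(m)-1\le j\le r(m)$ is nondecreasing. Therefore
$$|W^n_{q(n)}-W^0_{q(0)}|\le2Mh\,\big(r(0)-p(0)\big).$$

The difference on the left equals $tf(k)$ plus an affine function of $k$. Hence $t\Delta\le2Mh(r(0)-p(0))$. Summing over $i$ gives $Nt\Delta\le2M(2+2Lt)$, which is false for large $N$. ∎

**Lemma 5.** *Let $w$ be bounded, let $w_t+\lambda w_x=\mu$ be a Radon measure on $\mathbb R\times(0,\infty)$ for some $\lambda\in\mathbb R$, and let $\gamma$ be Lipschitz. For a.e. $t$ with $\dot\gamma(t)\ne\lambda$ there are numbers $w^\pm$ such that*
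$$\frac1r\int_0^r|w(\gamma(t)\pm z,t)-w^\pm|\,dz\to0\qquad(r\downarrow0).$$

*Proof.* We may assume $\lambda=0$. The statement is local, so by reflections in $x$ and $t$ it suffices to find $w^+$ where $\dot\gamma>0$.

For a.e. $x$ we have $w(x,\cdot)\in BV_{\rm loc}$, and $|\mu|=dx\otimes|Dw(x,\cdot)|$ [AFP, §3.11]. Choose a Borel representative of $w$ that is left-continuous in $t$ for a.e. $x$. Put $h(t)=w(\gamma(t),t)$, and let $\Gamma$ be the graph of $\gamma$.

Almost every $t$ is a Lebesgue point of $h$ and satisfies $|\mu|(B_r(\gamma(t),t)\setminus\Gamma)=o(r)$, by [AFP, Theorem 2.56]. Fix such a $t$ with $\dot\gamma(t)>0$.

For small $r$ and $x\in(\gamma(t),\gamma(t)+r)$, let $\theta(x)$ be the first time after $t$ at which $\gamma=x$. The segment $\{x\}\times[t,\theta(x))$ lies in $B_{Cr}(\gamma(t),t)\setminus\Gamma$, with $C$ independent of $r$. Integrating along these segments and using the area formula gives
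$$\int_{\gamma(t)}^{\gamma(t)+r}|w(x,t)-h(t)|\,dx\le|\mu|\big(B_{Cr}(\gamma(t),t)\setminus\Gamma\big)+\int_t^{t+Cr}|h(\tau)-h(t)|\,|\dot\gamma(\tau)|\,d\tau .$$
Both terms are $o(r)$. ∎

Given a Lipschitz curve $\gamma$ and a time $t$, write
$$\sigma=\dot\gamma(t),\qquad g(v)=f(v)-\sigma v,\qquad F_k(v)=\operatorname{sgn}(v-k)\big(g(v)-g(k)\big).$$

**Lemma 6.** *For a.e. $t$ there are nonempty compact intervals $I^\pm\subset K^\pm(\gamma(t),t)$, possibly single points, with the following properties.*

*(a) $\frac1r\int_0^r\operatorname{dist}\big(u(\gamma(t)\pm z,t),I^\pm\big)\,dz\to0$ as $r\downarrow0$.*

*(b) $g$ equals a single constant $j$ on $I^-\cup I^+$.*

*(c) For every $k$, $F_k$ is constant on each of $I^\pm$, and $F_k(I^+)\le F_k(I^-)$.*

*Proof.* If $g$ is constant on $K^+$, take $I^+=K^+$. Otherwise, by Lemma 4, $K^+$ lies in a maximal nondegenerate interval $[\alpha,\beta]\subset[-M,M]$ on which $f$ is affine, with slope $\lambda\neq\sigma$. There are at most countably many maximal intervals of affinity.

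The truncation of $u$ to $[\alpha,\beta]$ is
$$w=\tfrac12\big(|u-\alpha|-|u-\beta|+\alpha+\beta\big).$$
By (2), $w_t+\lambda w_x$ is a Radon measure. Outside a null set of times, Lemma 5 provides $w^+$, and we take $I^+=\{w^+\}$. Since $u-w$ has essential right limit zero at $\gamma(t)$, (a) holds and $w^+\in K^+$. Define $I^-$ in the same way.

Now $g$, and hence each $F_k$, is constant on each of $I^\pm$. Test (2) with
$$\varphi_r=\psi(t)\big(1-|x-\gamma(t)|/r\big)_+ ,\tag{5}$$
where $\psi\geq0$ is smooth and compactly supported in the interior of the domain of $\gamma$. By (a), letting $r\downarrow0$ gives $\int\psi\,(F_k(I^-)-F_k(I^+))\,dt\ge0$.

So for a.e. $t$, (c) holds for all rational $k$, and then for all $k$ by continuity. Taking $k>M$ and $k<-M$ gives (b). ∎

## 3. The entropy condition implies well-posedness

We prove (i)⇒(ii) and (4). Replacing $u$ by $u-c$ and $f$ by $f(\cdot+c)-f(c)$, we may assume $c=0$ and $f(0)=0$. Write $A=A(\cdot,0)$ and $a=A(u)$. Then
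$$g(v)=v(A(v)-\sigma),\qquad F_0(v)=|v|(A(v)-\sigma).$$

**Lemma 7.** *Let $\gamma$ be a Filippov solution. At a.e. time, if*
$$F_0(I^+)\le0\le F_0(I^-),\tag{6}$$
*then $\gamma$ is attracting, and otherwise it is neither attracting nor repelling. In particular, strict solutions are attracting at a.e. time.*

This extends [FMØ, Proposition 5.1].

*Proof.* By Lemma 6(a) and the continuity of $A$, $\gamma$ is attracting whenever $A\le\sigma$ on $I^+$ and $A\ge\sigma$ on $I^-$.

Suppose $j\ne0$. Then $0\notin I^\pm$, and $A-\sigma$ has on $I^\pm$ the strict sign of $F_0(I^\pm)$. By Lemma 6(c), either (6) holds or these two signs agree. In the first case $\gamma$ is attracting. In the second it is neither attracting nor repelling.

Suppose $j=0$, so that (6) holds. We show that $A\le\sigma$ on $I^+$.

- If $I^+\ne\{0\}$, then $g=0$ on $I^+$ gives $A=\sigma$ on $I^+$, using continuity if $0\in I^+$.
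- If $I^+=\{0\}$ and $I^-$ contains some $v\ne0$, take $k$ strictly between $0$ and $v$. Lemma 6(c) reads $\operatorname{sgn}(k)g(k)\le-\operatorname{sgn}(k)g(k)$, that is, $A(k)\le\sigma$. Let $k\to0$.
- If $I^+=I^-=\{0\}$, then $0\in K^\pm$. Since $f$ is affine on $K^\pm$ and differentiable at $0$, we have $A=A(0)$ on $K^-\cup K^+$. Hence $\underline a=\overline a=A(0)$ at $(\gamma(t),t)$, and the Filippov condition gives $\sigma=A(0)$.

The proof that $A\ge\sigma$ on $I^-$ is symmetric. ∎

**Existence.** With convolution in $x$, set
$$b^\varepsilon=\frac{\big(a(|u|+\varepsilon)\big)*\varrho_\varepsilon}{(|u|+\varepsilon)*\varrho_\varepsilon}.$$
This field is bounded by $L$ and is Lipschitz in $x$, uniformly in $t$. Let $\gamma^\varepsilon$ be its trajectory from the given initial point at time $s$. Along a subsequence, $\gamma^\varepsilon\to\gamma$ locally uniformly.

The value $b^\varepsilon(x,t)$ is a weighted average of $a(\cdot,t)$ over $[x-\varepsilon,x+\varepsilon]$. So for a.e. $t$, all limit points of $\dot\gamma^\varepsilon(t)$ lie in $[\underline a(\gamma(t),t),\overline a(\gamma(t),t)]$. By Fatou's lemma on time intervals, $\gamma$ is a Filippov solution.

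The definition of $b^\varepsilon$ gives, for a.e. $t$,
$$\Big|\int|u|\,(a-\dot\gamma^\varepsilon)\,\varrho_\varepsilon(x-\gamma^\varepsilon(t))\,dx\Big|\le2L\varepsilon.\tag{7}$$
Let $H_\varepsilon(z)=\int_{-\infty}^z\varrho_\varepsilon$, and let $\varphi\ge0$ be Lipschitz with compact support in $\{t>s\}$. Test (2), for $k=0$, with $\varphi\, H_\varepsilon(\pm(x-\gamma^\varepsilon(t)))$. The term in which $H_\varepsilon$ is differentiated is $O(\varepsilon)$, by (7) and the Lipschitz continuity of $\varphi$. In the limit,
$$\iint_{\{\pm(x-\gamma(t))>0\}}|u|(\varphi_t+a\varphi_x)\,dx\,dt\ge0 .$$
Choosing $\varphi=\varphi_r$ from (5) and letting $r\downarrow0$ gives (6) for a.e. $t$. By Lemma 7, $\gamma$ is a strict solution.

**Uniqueness and continuity.** We use the truncated entropies of [FMØ, §5.2]. For $k>0$ let $T_k$ denote truncation to $[-k,k]$, and put
$$\eta(v)=\max\{|v|,k\},\qquad q(v)=\eta(v)A(v)-kA(T_kv),\qquad \omega(k)=\operatorname*{osc}_{[-k,k]}A .$$
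Up to an additive constant in $q$, this pair is the average of the pairs in (2) for $k$ and $-k$. Thus $\eta(u)_t+q(u)_x\le0$.

Let $\gamma_1,\gamma_2$ be strict solutions with $\gamma_1<\gamma_2$ on an open time interval. The function $E(t)=\int_{\gamma_1(t)}^{\gamma_2(t)}\eta(u)\,dx$ is continuous up to the endpoints. Test the entropy inequality with
$$\psi(t)\min\big\{1,\ (x-\gamma_1)_+/r,\ (\gamma_2-x)_+/r\big\},\qquad \psi\ge0 .$$
Since $q(u)-\dot\gamma_i\eta(u)=\eta(u)(a-\dot\gamma_i)-kA(T_ku)$, we obtain
$$-\int\psi'E\,dt\le O(r)+\int\psi\,\Big(k\omega(k)+\|\eta(u)\|_\infty\big(e^+_{\gamma_1}(r,t)+e^+_{\gamma_2}(r,t)\big)\Big)dt .$$
Both curves are attracting a.e. by Lemma 7. Letting $r\downarrow0$ gives $E'\le k\omega(k)$ in distributions.

Integrate from the initial time $s$, or from the last time the curves met, and use
$$k(\gamma_2-\gamma_1)\le E\le\max\{k,\|u_0\|_\infty\}(\gamma_2-\gamma_1).$$
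This proves (4) for any two strict solutions. Since $\omega(k)\to0$ as $k\downarrow0$, uniqueness and continuity follow. ∎

## 4. Well-posedness implies the uniqueness property

This step is linear and needs no regularity of the velocity. It replaces the commutator argument of [FMØ, Theorem 6.1], which requires one-sided limits.

**Proposition 8.** *Let $|a|\le L$, and suppose that $\dot\gamma=a(\gamma,t)$ is well-posed. Then the weak-$*$ continuous representative of every bounded solution of (3) on $\mathbb R\times[0,T)$ satisfies*
$$w(t)=X_t(\cdot,s)_\#w(s)\qquad(0\le s<t<T).$$
*In particular, $a$ has the uniqueness property.*

*Proof.* There is a Lipschitz function $W$ with $W_x=w$ and $W_t=-aw$ a.e. The continuous representative is $w(t)=\partial_xW(\cdot,t)$, and $w(0)$ is the initial datum.

Fix $s<t$ and write $X=X_t(\cdot,s)$. Strict solutions that meet coincide afterwards, so $X$ is nondecreasing. It is continuous and satisfies $|X(x)-x|\le L(t-s)$, so it is onto. The function $Y(y)=\max X^{-1}(y)$ is right-continuous.

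The curves $\gamma_y(\tau)=X_\tau(Y(y),s)$ end at $\gamma_y(t)=y$, so they are pairwise disjoint on $[s,t]$. We claim that
$$\Delta(y):=|W(y,t)-W(Y(y),s)|=0\qquad\text{for all }y.\tag{8}$$
Since $X^{-1}((y,y'])=(Y(y),Y(y')]$, this proves the proposition.

Suppose (8) fails. By right-continuity, there is $\delta>0$ with $\Delta(y)>\delta$ for uncountably many $y$. Let $\varsigma_y(\tau)=+1$ where $\gamma_y$ is attracting, and $\varsigma_y(\tau)=-1$ elsewhere. By dominated convergence,
$$E_y(r):=\int_s^t\sup_{0<r'\le r}e^{\varsigma_y(\tau)}_{\gamma_y}(r',\tau)\,d\tau\to0\qquad(r\downarrow0).$$

Fix $\varepsilon>0$. For some $r\in(0,\varepsilon)$, uncountably many of our $y$ satisfy $E_y(r)<\varepsilon$. The triples $(\gamma_y,\dot\gamma_y,\varsigma_y)$ lie in the separable space $C([s,t])\times L^1\times L^1$. Hence two of these curves, which we label $\gamma_0<\gamma_1$, satisfy
$$\|\gamma_1-\gamma_0\|_\infty<r,\qquad\|\dot\gamma_1-\dot\gamma_0\|_{L^1}<\varepsilon,\qquad|\{\varsigma_0\ne\varsigma_1\}|<\varepsilon .$$

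Put $\gamma^\theta=(1-\theta)\gamma_0+\theta\gamma_1$ for $\theta\in[0,1]$. At times when $\varsigma_0=\varsigma_1=\varsigma$, we use
$$|a-\dot\gamma^\theta|\le[\varsigma(a-\dot\gamma_0)]_++[\varsigma(\dot\gamma_1-a)]_++|\dot\gamma_1-\dot\gamma_0|,$$
with $a$ evaluated at $(\gamma^\theta(\tau),\tau)$. The $\theta$-averages of the first two terms are at most $e^\varsigma_{\gamma_0}(\gamma_1-\gamma_0,\tau)$ and $e^\varsigma_{\gamma_1}(\gamma_1-\gamma_0,\tau)$. At other times we use the bound $2L$. Therefore
$$\int_0^1\!\!\int_s^t|a(\gamma^\theta(\tau),\tau)-\dot\gamma^\theta(\tau)|\,d\tau\,d\theta\le(3+2L)\varepsilon .$$

The map $(\theta,\tau)\mapsto(\gamma^\theta(\tau),\tau)$ is bi-Lipschitz, because the two curves are disjoint. So for a.e. $(\theta,\tau)$,
$$\frac d{d\tau}W(\gamma^\theta(\tau),\tau)=w\,(\dot\gamma^\theta-a).$$
Integrating, and using $|\gamma^\theta-\gamma_0|<\varepsilon$ at both endpoints, gives $\delta<(5+2L)\|w\|_\infty\varepsilon$. This is false for small $\varepsilon$. ∎

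## 5. The uniqueness property implies the entropy condition

This step is also linear, and it works in any dimension. We decompose a signed solution into space-time curves that may run backward in time. This device comes from Smirnov [S] and was applied to continuity equations by Ambrosio and Bernard [AB].

We use the stationary case of the superposition principle [AGS, Theorem 8.2.1]:

> If $m$ is a finite nonnegative measure on $\mathbb R^n$ and $b$ is a bounded Borel field with $\operatorname{div}(bm)=0$, then there is a finite measure $\Pi$ on the Lipschitz solutions $\Gamma:[0,1]\to\mathbb R^n$ of $\dot\Gamma=b(\Gamma)$ such that $\Gamma(s)$ has distribution $m$ for every $s$.

**Proposition 9.** *Let $a\in L^\infty(\mathbb R^d\times(0,\infty);\mathbb R^d)$ have the uniqueness property. Then every bounded solution of $v_t+\operatorname{div}_x(av)=0$ with datum $v_0$ satisfies*
$$\iint|v|(\varphi_t+a\cdot\nabla_x\varphi)\,dx\,dt+\int|v_0|\varphi(\cdot,0)\,dx\ge0\qquad\text{for all }0\le\varphi\in C_c^\infty(\mathbb R^{d+1}).\tag{9}$$

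*Proof.* Choose bounded Borel representatives, and set $v=v_0$ and $a=0$ for $t<0$. Then $J=v\,(a,1)$ is divergence-free in $\mathbb R^{d+1}$. Fix $\varphi$, and let $D$ be an open ball containing the closed $(1+\sup|a|)$-neighbourhood of $\operatorname{supp}\varphi$.

*Step 1: decomposition into curves.* There is a compactly supported divergence-free field $\tilde J\in L^2$ equal to $J$ on $D$. Indeed, take a cutoff $\zeta$ equal to $1$ near $\overline D$. The function $J\cdot\nabla\zeta$ has mean zero and is supported in an annulus around $D$. By Bogovskiĭ's theorem [G, §III.3], it equals $\operatorname{div}Z$ for some $Z\in H^1_0$ of that annulus. Take $\tilde J=\zeta J-Z$.

Let $m=|v|$ on $D$ and $m=|\tilde J|$ elsewhere. Let $b=\tilde J/m$, with $b=0$ where $m=0$. On $D$ we have $b=\operatorname{sgn}(v)(a,1)$. Take $\Pi$ from the superposition principle.

Let $\mathcal G$ be the set of curves $\Gamma=(\xi,\tau)$ that meet $\operatorname{supp}\varphi$. These stay in $D$. Since $m$ vanishes on $D\cap\{v=0\}$, after discarding a $\Pi$-null set every curve in $\mathcal G$ satisfies
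$$\dot\tau(s)=\operatorname{sgn}v(\Gamma(s))\in\{-1,1\}\qquad\text{for a.e. }s.$$
On an interval where $\tau<0$, $\xi$ is constant, and hence so is $\dot\tau$. Thus $\tau$ has no negative local minimum in $(0,1)$.

*Step 2: time has no valleys along the curves.* Fix rationals $s_0\in(0,1)$ and $T>0$. Let $\mathcal G'\subset\mathcal G$ consist of the curves for which $\tau(s_0)<T$ and $\tau$ takes the value $T$ both before and after $s_0$. For such a curve, let $(s_1,s_2)$ be the component of $\{\tau<T\}$ containing $s_0$. By Step 1, $\tau\ge0$ on this interval.

The measure
$$\int_{\mathcal G'}\int_{s_1}^{s_2}\delta_{\Gamma(s)}\,ds\,d\Pi$$
therefore has a density $\rho$ with $0\le\rho\le|v|\mathbf 1_D$ that vanishes for $t<0$. Put $w=\rho\operatorname{sgn}v$. For $\psi\in C_c^\infty(\{t<T\})$,
$$\iint w\,(\psi_t+a\cdot\nabla_x\psi)\,dx\,dt=\int_{\mathcal G'}\big(\psi(\Gamma(s_2))-\psi(\Gamma(s_1))\big)\,d\Pi=0 .$$
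So $w$ is a bounded solution on $[0,T)$ with zero datum. The uniqueness property gives $\rho=0$, and hence $\Pi(\mathcal G')=0$.

Varying $s_0$ and $T$, we find that a.e. curve in $\mathcal G$ satisfies $\tau(s)\ge\min\{\tau(s'),\tau(s'')\}$ whenever $s'<s<s''$. Hence there is $s^*\in[0,1]$, depending on the curve, such that $\dot\tau=1$ a.e. before $s^*$ and $\dot\tau=-1$ a.e. after it.

*Step 3: conclusion.* Take $0\le\chi\in C_c^\infty(0,1)$ with $\int\chi=1$. For a.e. curve in $\mathcal G$,
$$\int_0^1\operatorname{sgn}v(\Gamma(s))\,\frac d{ds}\big[\chi(s)\varphi(\Gamma(s))\big]\,ds=2\chi(s^*)\varphi(\Gamma(s^*))\ge0 .$$
For curves that miss $\operatorname{supp}\varphi$ the left side is zero. Integrate with respect to $\Pi$. The term containing $\chi'$ vanishes, because the distribution of $\Gamma(s)$ does not depend on $s$. What remains is
$$\int_{\mathbb R^{d+1}}|v|(\varphi_t+a\cdot\nabla_x\varphi)\ge0,$$
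which is (9). ∎

**Proof of Theorem 1.** Section 3 gives (i)⇒(ii) and (4). For each fixed $c$, Proposition 8 gives (ii)⇒(iii) and the pushforward formula. If $a_c$ has the uniqueness property, then (9) with $v=u-c$ is exactly (2) with $k=c$. Since (2) is continuous in $k$, a dense set of such $c$ gives (i). ∎

**Remark 10.** Uniqueness among solutions defined for all times does not imply (i). For Burgers' equation, let $u=1$ on $(-\infty,-1)\cup(0,1)$ and $u=-1$ elsewhere. This stationary weak solution has a nonentropic jump at $x=0$.

Let $w=W_x$ be a bounded solution of (3) on $\mathbb R\times[0,\infty)$ with $a=(u+c)/2$ and zero datum. Normalize its potential by $W(\cdot,0)=0$. In each of the four closed strips determined by the jumps, $W$ is constant along the lines of speed $a$.

If $|c|\ge1$, the speeds do not change sign. Following the lines backward to $t=0$ gives $W=0$. If $|c|<1$, the same argument gives $W=0$ on $\{|x|\ge1\}$. Every line in an inner strip reaches $|x|=1$ forward in time, so again $W=0$. Thus global bounded solutions are unique for every $c$.

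## 6. Several dimensions: proof of Theorem 3

The implication (iii)⇒(i) is Proposition 9 with $v=u-c$.

For the converse we use two known results. Let $\Omega\subset\mathbb R^{d+1}$ be open, $B\in BV_{\rm loc}\cap L^\infty(\Omega;\mathbb R^{d+1})$, $w\in L^\infty(\Omega)$ with $\operatorname{div}(wB)=0$, and $h\in C^1(\mathbb R)$.

- By [ADM], $\operatorname{div}(h(w)B)$ is a measure whose variation is at most $C|\operatorname{div}B|$. The constant is controlled by $\|w\|_\infty$ and the $C^1$ norm of $h$ on $[-\|w\|_\infty,\|w\|_\infty]$.
- Let $\Sigma$ be an oriented countably rectifiable hypersurface with normal $n$. Let $\beta^\pm=B^\pm\cdot n$, and let $\phi$ be the common normal trace of $wB$, so that $|\phi|\le\|w\|_\infty|\beta^\pm|$. By [ACM, ADM], the restriction of $\operatorname{div}(h(w)B)$ to $\Sigma$ has $\mathcal H^d$-density $\beta^+h(\phi/\beta^+)-\beta^-h(\phi/\beta^-)$. A term with $\beta^\pm=0$ is read as zero.

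Take $h(w)=\sqrt{w^2+\varepsilon^2}$ and let $\varepsilon\to0$. The densities with respect to $|\operatorname{div}B|$ are uniformly bounded, so they converge weakly-$*$. Hence $\nu=\operatorname{div}(|w|B)$ satisfies
$$\nu\ll|\operatorname{div}B|,\qquad\nu|_\Sigma=|\phi|\,(\operatorname{sgn}\beta^+-\operatorname{sgn}\beta^-)\,\mathcal H^d|_\Sigma.\tag{10}$$

Now let $f\in C^2$, and let $u$ be the entropy solution with $u_0\in BV_{\rm loc}$. Normalize $c=0$ and $f(0)=0$. Then $A=A(\cdot,0)$ is $C^1$. Let $w$ be a bounded solution on $[0,T)$ with velocity $a=A(u)$ and zero datum.

For $t<0$ set $u=u_0$, $a=0$ and $w=0$. On $\Omega=\{t<T\}$, both $u$ and $B=(a,1)$ are in $BV_{\rm loc}$, and
$$\operatorname{div}(wB)=\operatorname{div}(uB)=0,\qquad\operatorname{div}(|u|B)\le0 .$$
Let $\Sigma$ be the union of $\{t=0\}$ and the jump set of $u$. We show that $\nu\le0$.

*Off $\Sigma$.* Clearly $\nu=0$ in $\{t<0\}$, so we work in $\{t>0\}\setminus\Sigma$. There the approximate limit $\tilde u$ exists $|Du|$-a.e.

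For $k>0$ choose a positive $C^1$ function $\rho_k$ with $\rho_k(v)=|v|$ for $|v|\ge k$. Applying (10) to the field $\rho_k(u)B$ and the function $w/\rho_k(u)$ gives
$$\nu\ll|\operatorname{div}(\rho_k(u)B)|.$$
By the BV chain rule [AFP, Theorem 3.96], on $\{|\tilde u|>k\}$ the measure $\operatorname{div}(\rho_k(u)B)$ equals $\operatorname{sgn}(\tilde u)\operatorname{div}(uB)=0$. Since $k$ is arbitrary, $\nu$ vanishes on $\{\tilde u\neq0\}$. Also $\nu\ll|Du|$ in $\{t>0\}$, and $|Du|(\{\tilde u=0\})=0$ by [AFP, Proposition 3.92]. Thus $\nu$ is concentrated on $\Sigma$.

*On $\Sigma$.* The density in (10) can be positive only where $\beta^-<0<\beta^+$. On $\{t=0\}$ we have $\beta^+=\beta^-$. At jump points with $t>0$, the entropy inequality gives $|u^+|\beta^+\le|u^-|\beta^-$. Together with $\beta^-<0<\beta^+$, this would force $u^+=u^-=0$, which is not a jump.

Hence $|w|_t+\operatorname{div}_x(a|w|)\le0$ in $\Omega$. Since $w=0$ for $t<0$ and $a$ is bounded, integration over backward cones gives $w=0$. ∎

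## 7. Filippov solutions: proof of Theorem 2

### 7.1. Part (a)

If $f$ is affine on $\mathbb R$, then $a_c$ is constant. If $f$ is affine on no nondegenerate interval, Lemma 4 shows that $u(t)$ has essential one-sided limits for all $t>0$. Filippov solutions are then strict, and Theorem 1 applies.

In the remaining case, $f$ agrees with an affine function $\ell$, of slope $\lambda$, on some interval $[v_1,v_2]$ with $v_1<v_2$, and $f(c)\ne\ell(c)$ for some $c\in\mathcal D$. Then $A(v_1,c)\ne A(v_2,c)$.

Choose a Borel set $E\subset\mathbb R$ such that both $E$ and its complement have positive measure in every interval. The function
$$u(x,t)=v_1+(v_2-v_1)\mathbf 1_E(x-\lambda t)$$
is an entropy solution. Every straight line with speed between $A(v_1,c)$ and $A(v_2,c)$ is a Filippov solution. ∎

### 7.2. Part (b)

We use iterated lamination of strict subsolutions, the standard mechanism of convex integration (see, for example, [DS]). The additional task is to control the Filippov trajectories for all $c$ simultaneously.

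Let $Q=(\mathbb R/\mathbb Z)\times[0,1]$, with points $z=(x,t)$. A *state* is a triple of smooth functions $(U,\alpha,\beta)$ on $Q$ such that
$$\alpha<U_x<\beta,\qquad-2U_t-U_x^2=(U_x-\alpha)(\beta-U_x).\tag{11}$$

**Lemma 11.** *Given a state and $\eta>0$, there are $\varepsilon\in(0,\eta/2]$ and a state $(\hat U,\hat\alpha,\hat\beta)$ with the following properties.*

*(a) $\hat U=U$ at $t=0$ and at $t=1$.*

*(b) $\alpha-\varepsilon\le\hat\alpha<\hat\beta\le\beta+\varepsilon$, and $\int_Q(\hat\beta-\hat\alpha)\le\eta$.*

*(c) Let $|c|\le1/\eta$. If two Lipschitz curves $[0,1]\to\mathbb R$ meet at some time and both satisfy*
$$\hat\alpha(\gamma,t)-\varepsilon\le2\dot\gamma-c\le\hat\beta(\gamma,t)+\varepsilon\quad\text{a.e.},\tag{12}$$
*then their uniform distance is at most $\eta$.*

*Proof.* Write
$$p=U_x=(1-\theta)\alpha+\theta\beta,\qquad \sigma=\frac{\alpha+\beta}2,$$
where $\theta:Q\to(0,1)$ is smooth. The identity in (11) is equivalent to $U_t+\sigma U_x=\alpha\beta/2$. Let $\phi$ solve
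$$\phi_t+\sigma\phi_x=0,\qquad\phi(x,0)=x.$$
Then $\phi$ is smooth, $\phi_x>0$, and $\phi(x+1,t)=\phi(x,t)+1$.

We construct a new state for each small $\varepsilon$, using an integer $N=N(\varepsilon)$ chosen sufficiently large. Constants in $O(\cdot)$ depend only on the given state and $\eta$. Constants in $O_\varepsilon(\cdot)$ may also depend on $\varepsilon$, but not on $N$.

*Step 1: the new state.* Put $\delta=\varepsilon^4$ and
$$\Theta(z,y)=(1-\delta)\big(\mathbf 1_{[0,\theta(z)]+\mathbb Z}*\varrho_\delta\big)(y)+\delta\theta(z),\qquad h=\alpha+(\beta-\alpha)\Theta .$$
The function $h(z,y)$ is smooth and $1$-periodic in $y$. It has $y$-mean $p(z)$ and lies strictly between $\alpha(z)$ and $\beta(z)$.

Take $\zeta\in C_c^\infty(0,1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[\delta,1-\delta]$. Define
$$\hat U=U+\frac{\zeta(t)}{N\phi_x}\int_0^{N\phi(z)}\big(h(z,y)-p(z)\big)\,dy,\qquad\tilde p=p+\zeta\,\big(h(z,N\phi)-p\big).$$
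The integral is a periodic function of its upper limit. So $\hat U$ is a smooth function on $Q$ satisfying (a), and
$$\hat U_x=\tilde p+O_\varepsilon(1/N),\qquad\hat U_t=U_t-\sigma(\tilde p-p)+O_\varepsilon(1/N).$$
Consequently
$$V:=-2\hat U_t-\hat U_x^2=(\tilde p-\alpha)(\beta-\tilde p)+O_\varepsilon(1/N).$$

Put $P=\beta+\varepsilon-\hat U_x$ and $R=\hat U_x-\alpha+\varepsilon$. The function $\tilde p$ stays away from $\alpha$ and $\beta$, uniformly in $N$. For large $N$ we therefore have $P,R\ge\varepsilon$ and $0<V<PR$. Set
$$\kappa=\sqrt{V/(PR)},\qquad\hat\alpha=\hat U_x-\kappa R,\qquad\hat\beta=\hat U_x+\kappa P .$$
This is a state. Since $0<\kappa<1$, it satisfies the pointwise bounds in (b).

*Step 2: the two phases.* Define
$$Y_+(z)=[\delta,\theta(z)-\delta]+\mathbb Z,\qquad Y_-(z)=[\theta(z)+\delta,1-\delta]+\mathbb Z,$$
$$Q_\pm=\{z:\ \delta\le t\le1-\delta,\ N\phi(z)\in Y_\pm(z)\}.$$
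We have $\tilde p=\beta+O(\delta)$ on $Q_+$ and $\tilde p=\alpha+O(\delta)$ on $Q_-$. For large $N$ it follows that $V=O(\delta)$ and $\kappa=O(\varepsilon)$ on both sets. Hence
$$\hat\alpha,\hat\beta=\beta+O(\varepsilon)\ \text{ on }Q_+,\qquad\hat\alpha,\hat\beta=\alpha+O(\varepsilon)\ \text{ on }Q_-.\tag{13}$$

For large $N$, the functions $N\phi$ and $N\phi-\theta$ have $x$-derivatives comparable to $N$, and they increase by $N$ over a period. Therefore $|Q\setminus(Q_+\cup Q_-)|=O(\delta)$. Thus $\int_Q(\hat\beta-\hat\alpha)=O(\varepsilon)$, which completes (b) for small $\varepsilon$.

*Step 3: the effective ODE.* Define on $Q$
$$S_c=\begin{cases}0,&\alpha\le c\le\beta,\\[2pt] \dfrac{(c-\alpha)(c-\beta)}{c-p},&\text{otherwise.}\end{cases}$$
This function is Lipschitz. Indeed, it vanishes near points where $c=p$, and elsewhere it equals $[(c-\alpha)(c-\beta)]_+/(c-p)$.

Suppose that, along a sequence $\varepsilon\to0$, curves $\gamma_\varepsilon$ satisfy (12) with constants $c_\varepsilon\to c$, $|c_\varepsilon|\le1/\eta$, and converge uniformly to $\gamma$. We claim that
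$$\dot\gamma=\big(\sigma+\tfrac12S_c\big)(\gamma,t).\tag{14}$$

Below, functions of $z$ are evaluated along the relevant curve. Put $r_\varepsilon=2(\dot\gamma_\varepsilon-\sigma)$. These functions are uniformly bounded and converge weakly-$*$ to $r=2(\dot\gamma-\sigma)$. By (b), (12) and (13), with errors uniform in $t$,
$$\begin{gathered}c-\beta-o(1)\le r_\varepsilon\le c-\alpha+o(1),\\ r_\varepsilon=c-\alpha+o(1)\ \text{ in }Q_+,\qquad r_\varepsilon=c-\beta+o(1)\ \text{ in }Q_-.\end{gathered}\tag{15}$$

Let $\chi(z,\cdot)=\mathbf 1_{[\theta(z)+2\delta,\,1-2\delta]+\mathbb Z}*\varrho_\delta$. It is supported in $Y_-(z)$ and has mean $\bar\chi=1-\theta-4\delta$. Set
$$H(z,y)=\frac2{\phi_x(z)}\int_0^y\big(\chi(z,y')-\bar\chi(z)\big)\,dy',$$
which is smooth and periodic in $y$. Since $\frac d{dt}\phi(\gamma_\varepsilon,t)=\phi_xr_\varepsilon/2$, along $\gamma_\varepsilon$ we have
$$\frac d{dt}\Big[\frac1NH(z,N\phi)\Big]=(\chi_\varepsilon-\bar\chi)\,r_\varepsilon+O_\varepsilon(1/N),\qquad\chi_\varepsilon:=\chi(z,N\phi).$$

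The error bound does not depend on the curve. We require $N(\varepsilon)$ to be so large that both this error and $|H|/N$ are at most $\varepsilon$. We impose the same requirement for the analogous cutoff supported in $Y_+$. It follows that
$$\chi_\varepsilon r_\varepsilon\overset{*}{\rightharpoonup}(1-\theta)r,\qquad(1-\chi_\varepsilon)r_\varepsilon\overset{*}{\rightharpoonup}\theta r .$$

Pass to a subsequence with $\chi_\varepsilon\overset{*}{\rightharpoonup}\pi$, where $0\le\pi(t)\le1$. The times outside $[\delta,1-\delta]$ are negligible in the limit, so (15) yields
$$(1-\theta)r\le\pi(c-\beta),\qquad\theta r\le(1-\pi)(c-\alpha).$$
Where $\alpha\le c\le\beta$, the first inequality gives $r\le0$. Elsewhere, multiply the two inequalities by $|c-\alpha|$ and $|c-\beta|$ respectively, and add:
$$r\,|c-p|\le\operatorname{sgn}(c-p)\,(c-\alpha)(c-\beta).$$
In both cases $r\le S_c$.

Using the cutoff supported in $Y_+$ instead, we obtain, for some $0\le\pi'(t)\le1$,
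$$\theta r\ge\pi'(c-\alpha),\qquad(1-\theta)r\ge(1-\pi')(c-\beta).$$
The same argument gives $r\ge S_c$. This proves (14).

*Step 4: proof of (c).* Suppose (c) fails along a sequence $\varepsilon\to0$. By periodicity and the Arzelà–Ascoli theorem, we may assume that the offending pairs of curves and their constants converge. The two limits meet at some time and have uniform distance at least $\eta$. But both solve the Lipschitz ODE (14), a contradiction. Thus (c) holds for all small $\varepsilon$. ∎

**Completion of the proof.** Start from the state $(U_0,\alpha_0,\beta_0)=(-t/2,-1,1)$ and $\eta_0=1$. Apply Lemma 11 repeatedly, taking $\eta_{n+1}$ to be the number $\varepsilon$ produced from the $n$-th state and $\eta_n$. Then $\eta_n\le2^{-n}$, and the intervals
$$\mathcal I_n(z)=[\alpha_n(z)-\eta_n,\ \beta_n(z)+\eta_n]$$
are nested. Their lengths tend to zero in $L^1(Q)$, hence a.e. by monotonicity.

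Since $\partial_xU_m\in\mathcal I_n$ for $m\ge n$, the sequence $\partial_xU_n$ converges boundedly a.e. to a function $u$. This function satisfies $u\in\mathcal I_n$ a.e. for every $n$. By (11), $\partial_tU_n\to-u^2/2$ boundedly a.e. Thus $U_n$ converges to a Lipschitz function $U$ with
$$U_x=u,\qquad U_t=-u^2/2,\qquad U(\cdot,0)=0,\qquad U(\cdot,1)=-\tfrac12 .$$

Extend $U$ by these two constants to $t<0$ and $t>1$. Then $u=U_x$ is a bounded weak solution of Burgers' equation on $\mathbb R^2$ that vanishes for $t\notin[0,1]$. It is nonzero, because $\int_Qu^2=1$.

Fix $c\in\mathbb R$, so that $a_c=(u+c)/2$. Any Filippov solution on a subinterval of $[0,1]$ extends to all of $[0,1]$. The endpoints of $\mathcal I_n$ are continuous, so the extended solution satisfies $2\dot\gamma-c\in\mathcal I_n(\gamma,t)$ a.e., for every $n$.

By Lemma 11(c), two such solutions that meet are within distance $\eta_n$ of each other for all large $n$. They therefore coincide. Outside $[0,1]$ the velocity is constant. Translating time by one unit gives Theorem 2(b). ∎

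## References

- [AB] L. Ambrosio, P. Bernard, *Uniqueness of signed measures solving the continuity equation for Osgood vector fields*, arXiv:0807.1592.
- [ACM] L. Ambrosio, G. Crippa, S. Maniglia, *Traces and fine properties of a BD class of vector fields and applications*, Ann. Fac. Sci. Toulouse Math. 14 (2005), 527–561.
- [ADM] L. Ambrosio, C. De Lellis, J. Malý, *On the chain rule for the divergence of BV-like vector fields: applications, partial results, open problems*, in Perspectives in Nonlinear Partial Differential Equations, AMS, 2007, 31–67.
- [AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford, 2000.
- [AGS] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, Birkhäuser, 2005.
- [BG] P. Bonicatto, N. A. Gusev, *Non-uniqueness of signed measure-valued solutions to the continuity equation in presence of a unique flow*, arXiv:1809.10216.
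- [BM] S. Bianchini, E. Marconi, *On the structure of $L^\infty$-entropy solutions to scalar conservation laws in one-space dimension*, Arch. Ration. Mech. Anal. 226 (2017).
- [CoM] R. M. Colombo, A. Marson, *A Hölder continuous ODE related to traffic flow*, Proc. Roy. Soc. Edinburgh A 133 (2003).
- [CrM] M. G. Crandall, A. Majda, *Monotone difference approximations for scalar conservation laws*, Math. Comp. 34 (1980), 1–21.
- [DD] M. Dashti, D.-L. Duong, *Stability of particle trajectories of scalar conservation laws and applications in Bayesian inverse problems*, arXiv:2307.14536.
- [DS] C. De Lellis, L. Székelyhidi Jr., *The Euler equations as a differential inclusion*, Ann. of Math. 170 (2009).
- [F] A. F. Filippov, *Differential Equations with Discontinuous Righthand Sides*, Kluwer, 1988.
- [FMØ] U. S. Fjordholm, O. H. Mæhlen, M. C. Ørke, *The particle paths of hyperbolic conservation laws*, arXiv:2306.10885.
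- [FØ] U. S. Fjordholm, M. C. Ørke, *Stochastic perturbation and zero noise limit for scalar conservation laws*, arXiv:2510.24475.
- [G] G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations*, 2nd ed., Springer, 2011.
- [K] S. N. Kruzhkov, *First order quasilinear equations in several independent variables*, Mat. Sb. 81 (1970).
- [L] N. Leger, *$L^2$ stability estimates for shock solutions of scalar conservation laws using the relative entropy method*, arXiv:0911.3940.
- [M] E. Marconi, *Regularity estimates for scalar conservation laws in one space dimension*, arXiv:1708.07687.
- [Ø] M. C. Ørke, *Convergence rate for a semidiscrete approximation of scalar conservation laws*, arXiv:2504.10951.
- [S] S. K. Smirnov, *Decomposition of solenoidal vector charges into elementary solenoids, and the structure of normal one-dimensional flows*, St. Petersburg Math. J. 5 (1994).
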